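\documentclass{amsart}

\usepackage[margin=95pt]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Sextic Norm-Form Equations via Relative Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bajpai proved that norm-form equations over totally complex Galois sextic fields can be solved effectively. His proof matches the terms of a six-term unit equation in pairs and relies on effective theorems for unit equations in three and four terms. We give a short direct proof, which estimates the norm of a single relative trace and needs neither matching nor any theorem on unit equations. We also give brief proofs of his two companion results, in three and four variables.
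\end{abstract}

\maketitle

\section{Introduction}

Given a number field $K$, elements $\alpha_1,\ldots,\alpha_k$ of $K$ that are linearly independent over $\QQ$, and an integer $m$, the associated \emph{norm-form equation} is
\begin{equation}\label{normform}
N_{K/\QQ}(x_1\alpha_1+\cdots+x_k\alpha_k)=m,\qquad x_1,\ldots,x_k\in\ZZ .
\end{equation}
When $k=2$ and $\alpha_2/\alpha_1$ has degree at least three, the number of solutions is finite by Thue \cite{thue}, and Baker \cite{baker} showed how to find them all.

For arbitrary $k$, Schmidt \cite{schmidt} proved that the solutions fall into finitely many families attached to subfields of $K$. His proof uses the Subspace Theorem and gives no way to list the families. Effective results are known only under further hypotheses. Gy\H{o}ry and Lov\'asz \cite{gyorylovasz} treated three variables over CM fields, and Vojta \cite{vojta} three variables over totally complex Galois fields. For recent work on parametric equations, by a different method, see \cite{amz}.

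This paper concerns three theorems of Bajpai \cite{bajpai}. The first removes the Galois hypothesis from Vojta's result.

\begin{theorem}\label{three}
Suppose that $K$ is totally complex, that $k=3$, and that $K=\QQ(\alpha_2/\alpha_1,\alpha_3/\alpha_1)$. Then \eqref{normform} is effectively solvable.
\end{theorem}

The second is the principal result of \cite{bajpai}, and our main purpose is to give it a simpler proof. The essential case is $k=5$.

\begin{theorem}\label{sextic}
Suppose that $K$ is totely complex and Galois of degree $6$. Then \eqref{normform} is effectively solvable, whatever the number of variables.
\end{theorem}

As in \cite{bajpai}, ``effectively solvable'' means that the set of solutions $\beta=x_1\alpha_1+\cdots+x_k\alpha_k$ can be written down as the union of
\begin{enumerate}[(i)]
\item finitely many families $\beta=\mu\varepsilon_1^{e_1}\cdots\varepsilon_r^{e_r}$, where $\mu$ is fixed, $\varepsilon_1,\ldots,\varepsilon_r$ are fundamental units of $K$ (so $r=2$ in Theorem \ref{sextic}), and the exponents run over the solutions of an explicit system of linear equations and congruences, and
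\item a finite set whose elements have effectively bounded height.
\end{enumerate}
The third theorem deals with a power basis.

\begin{theorem}\label{power}
Suppose that $K=\QQ(\alpha)$ is totally complex and Galois of degree at least $6$, that $k=4$, and that $\alpha_j=\alpha^{j-1}$. Then \eqref{normform} is effectively solvable.
\end{theorem}

Bajpai derives Theorem \ref{sextic} from a unit equation in six terms. If the two largest terms cancel, he appeals to Vojta's theorem on four-term equations. Otherwise he uses the ``matching'' of Bajpai and Bennett \cite{bajben}: he compares the units at every infinite place, pairs them off so that each quotient has small height, and then solves a three-term unit equation with varying coefficients. Bajpai and Bugeaud \cite{bajbug} later streamlined the matching step and made the method quantitative.

We keep the opening move of \cite{bajpai}, which goes back to Vojta and shows that the two largest terms cannot nearly cancel. Its effect is that if the largest term has absolute value $R$, then the smallest term $c$ has absolute value about $R^{-2}$. We then look at the single number $t=c+\overline c$. It is an integer of trace zero in a cubic field, and its other two conjugates are trivially at most $2R$ in absolute value. Its norm is therefore very small, and the estimate of the opening move applies a second time to finish the proof. Units are never compared at different places, and the cases of exact cancellation are precisely the families in (i). The idea of estimating the norm of a real part comes from the work of Gy\H{o}ry and Lov\'asz on CM fields. Our observation is that it still works when $K$ is not CM, provided that one takes the real part of the \emph{smallest} conjugate.

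The proof of Theorem \ref{sextic} consists of Lemma \ref{cancel} and Section \ref{sexticsec}. Beyond basic algebraic number theory it uses only a standard bound for linear forms in logarithms. The proofs of Theorems \ref{three} and \ref{power} are shortened versions of arguments from \cite{bajpai,bajbug,bajbug2}, and are included so that all three results are covered.

\section{Preliminaries}\label{prelim}

From now on $K$ is totally complex of degree $n$, and $L\subset\CC$ is the field generated by its conjugates. When $K$ is Galois we identify it with $L$. We assume $m\neq0$, since otherwise the only solution is zero. After multiplying the $\alpha_j$ by a common denominator and changing $m$ accordingly, we may assume that they lie in $\OO_K$. Put
\[
\MM=\ZZ\alpha_1+\cdots+\ZZ\alpha_k,\qquad V=\QQ\alpha_1+\cdots+\QQ\alpha_k .
\]
A \emph{solution} is an element $\beta\in\MM$ of norm $m$. We write $\|z\|$ for the largest absolute value of a conjugate of $z$, and $h(z)$ for its absolute logarithmic height. Thus $h(z)\le\log\|z\|$ for a non-zero algebraic integer $z$. The constants $C,C_1,C_2,\ldots$ and those implied by $\ll$ are positive and effectively computable, and they do not depend on the solution. In each of the three theorems we shall prove the following.
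\begin{enumerate}
\item[$(*)$] \emph{One can compute finitely many subspaces of $V$ of the form $\delta F$, with $\delta\in K^\times$ and $F$ a subfield of $K$, such that $\|\beta\|\ll1$ for every solution $\beta$ outside them.}
\end{enumerate}
This suffices: an elementary argument, given in Section \ref{families}, shows that the solutions inside such a subspace form families of type (i).

We use linear forms in logarithms through the following weak form of a theorem of Matveev \cite{matveev}. See \cite[Theorem 9.4]{bms} for the multiplicative formulation.

\begin{theorem}[Matveev]\label{matveev}
Let $\gamma_1,\ldots,\gamma_s\in L^\times$, let $B\ge3$, and let $e_1,\ldots,e_s$ be integers of absolute value at most $B$. If $\gamma_1^{e_1}\cdots\gamma_s^{e_s}\ne1$, then
\[
\log|\gamma_1^{e_1}\cdots\gamma_s^{e_s}-1|\ge -C\,(\log B)\prod_{j=1}^s\max\{1,h(\gamma_j)\},
\]
where $C$ is effectively computable in terms of $s$ and $[L:\QQ]$.
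\end{theorem}

A standard consequence is that two integers of small norm cannot nearly cancel (compare \cite[Section 4]{bajbug}).

\begin{lemma}\label{cancel}
Let $M,R\ge3$. Let $x,y\in\OO_L$ be non-zero, with $|N_{L/\QQ}(x)|,|N_{L/\QQ}(y)|\le M$ and $\|x\|,\|y\|\le R$. If $x+y\ne0$, then
\[
|x+y|\ge|x|\,(\log R)^{-C\log M},
\]
where $C$ depends only on $L$.
\end{lemma}

\begin{proof}
By Dirichlet's unit theorem, every non-zero $z\in\OO_L$ is a unit times an integer $z_0$ with $\|z_0\|\ll|N_{L/\QQ}(z)|^{1/[L:\QQ]}\le\|z\|$. Applying this to $x$ and $y$, we can write
\[
-y/x=\gamma\,\eta_1^{e_1}\cdots\eta_s^{e_s},\qquad h(\gamma)\ll\min\{\log M,\log R\},
\]
where $\eta_1,\ldots,\eta_s$ are fixed fundamental units of $L$ and $\gamma$ is $y_0/x_0$ times a root of unity. The unit $\eta_1^{e_1}\cdots\eta_s^{e_s}$ has height at most $h(x)+h(y)+h(\gamma)\ll\log R$, so $|e_j|\ll\log R$ for each $j$. Theorem \ref{matveev} now gives $\log|1+y/x|\ge-C\log M\log\log R$.
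\end{proof}

For Theorems \ref{three} and \ref{power} only, we also use Baker's theorem \cite{baker}: if $f\in\ZZ[X,Y]$ is an irreducible form of degree at least three and $\ell\neq0$, then the integer solutions of $f(x,y)=\ell$ are effectively bounded. This disposes of any given non-zero subspace $W\subset V$ of dimension at most two. Indeed, a line has the form $\delta\QQ$. If $W$ is a plane, let $\delta,\delta\theta$ be a basis of $\MM\cap W$. Either $\theta$ is quadratic and $W=\delta\,\QQ(\theta)$, or $\theta$ has degree at least three. In the latter case $N_{\QQ(\theta)/\QQ}(x+y\theta)$ is determined up to sign for each solution $\delta(x+y\theta)$, and Baker's theorem applies.

\subsection{Proof of Theorem \ref{three}}

Regard the embeddings of $K$ as linear forms $V\to L$. For every embedding $\sigma$, the forms $\sigma$ and $\overline\sigma$ are linearly independent. Otherwise $\sigma$ and $\overline\sigma$ would agree on the ratios $\alpha_j/\alpha_1$, hence on $K$, and $\sigma$ would be real. Since $\dim V=3$, we can fix for each pair of embeddings $\sigma,\rho$ a relation
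\begin{equation}\label{fourterm}
p\,\sigma+q\,\overline\sigma=p'\rho+q'\overline\rho\quad\text{on }V,
\end{equation}
with $p,q,p',q'\in\OO_L$ not all zero. Let $f_{\sigma,\rho}$ be the form given by either side. It is non-zero by the independence just noted.

Let $\beta$ be a solution with $R=\|\beta\|\ge3$. Choose $\sigma$ with $|\sigma\beta|=R$ and $\rho$ with $|\rho\beta|\le|m|^{1/n}$. The right side of \eqref{fourterm} gives $|f_{\sigma,\rho}(\beta)|\ll1$. If $f_{\sigma,\rho}(\beta)\ne0$, the left side gives $|f_{\sigma,\rho}(\beta)|\gg R(\log R)^{-C}$, trivially when $pq=0$ and by Lemma \ref{cancel} otherwise. Hence $R\ll1$ unless $\beta$ lies in the kernel of one of the forms $f_{\sigma,\rho}$. These kernels have dimension at most two, so $(*)$ holds. \qed

\section{Norm-Form Equations over Sextic Fields}\label{sexticsec}

Let $K\subset\CC$ be totally complex and Galois of degree $6$. Complex conjugation restricts to an involution $\iota\in\Gal(K/\QQ)$, whose fixed field $K\cap\RR$ is cubic. Theorem \ref{sextic} comes down to a statement about integers of trace zero.

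\begin{proposition}\label{tracezero}
Let $\xi\in\OO_K$ have trace $0$ and norm $m\ne0$. Then either $\tau\xi=-\xi$ for some involution $\tau\in\Gal(K/\QQ)$, or $\|\xi\|$ is effectively bounded in terms of $K$ and $m$.
\end{proposition}

\begin{proof}
List the images of $\xi$ under $\Gal(K/\QQ)$ as $a,\overline a,b,\overline b,c,\overline c$, with $R=|a|\ge|b|\ge|c|$. Then
\[
a+\overline a+b+\overline b+c+\overline c=0,\qquad |abc|^2=m .
\]
If some $\sigma\xi$ is purely imaginary, then $\tau\xi=-\xi$ for $\tau=\sigma^{-1}\iota\sigma$. So we may suppose that $a+\overline a$ and $t=c+\overline c$ are non-zero. We may also suppose that $R$ is large.

Lemma \ref{cancel}, applied to $a$ and $\overline a$, gives $4|b|\ge|a+\overline a|\ge R(\log R)^{-C_1}$. Hence
\begin{equation}\label{upper}
|t|\le2|c|=\frac{2\sqrt m}{R\,|b|}\le R^{-2}(\log R)^{C_2}<1 .
\end{equation}
Now $t$ is the trace of $c$ down to $K\cap\RR$. Let $t,t',t''$ be its images under the three embeddings of that field, with $|t'|\ge|t''|$. Then $t+t'+t''=\Tr_{K/\QQ}(c)=0$. Each of the three is a sum of two conjugates of $\xi$, and so has absolute value at most $2R$. As $t$ is a non-zero algebraic integer, \eqref{upper} yields
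\begin{equation}\label{smallnorm}
1\le|t\,t't''|\le4(\log R)^{C_2},
\end{equation}
and in particular $|t'|>1$. Both $t'$ and $t''$ have norm $(t\,t't'')^2$ from $K$ to $\QQ$. We may therefore apply Lemma \ref{cancel} to them, with $M=16(\log R)^{2C_2}$ and with $2R$ in place of $R$, to get
\begin{equation}\label{lower}
|t|=|t'+t''|\ge\exp\bigl(-C_3(\log\log R)^2\bigr).
\end{equation}
Together, \eqref{upper} and \eqref{lower} give $\log R\ll(\log\log R)^2$, so $R\ll1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sextic}]
Let $k=5$. The trace form is non-degenerate, so we can compute a non-zero $\lambda\in\OO_K$ such that
\[
V=\{\beta\in K:\Tr_{K/\QQ}(\lambda\beta)=0\}.
\]
If $\beta$ is a solution, then $\lambda\beta$ has trace $0$ and norm $mN_{K/\QQ}(\lambda)$. By Proposition \ref{tracezero}, either $\|\beta\|\ll1$ or $\beta$ belongs to
\[
W_{\lambda,\tau}=\{v\in K:\tau(\lambda v)=-\lambda v\}
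\]
for some involution $\tau$. An element negated by $\tau$ has trace zero, so $W_{\lambda,\tau}\subset V$. Moreover $W_{\lambda,\tau}=(\omega/\lambda)K^\tau$, where $K^\tau$ is the fixed field of $\tau$ and $\omega$ is any non-zero element with $\tau\omega=-\omega$. This proves $(*)$.

If $k<5$, then $V$ is cut out by $6-k$ conditions $\Tr_{K/\QQ}(\lambda_i\beta)=0$. Applying the same argument to each, we find that every large solution lies in one of the finitely many intersections $\bigcap_iW_{\lambda_i,\tau_i}\subset V$. If such an intersection contains some $\delta\ne0$, it equals $\delta\bigcap_iK^{\tau_i}$, so $(*)$ holds again. If $k=6$, then $V=K$ and $(*)$ is trivial.
\end{proof}

\noindent\textbf{Remark.} The relation $t+t'+t''=0$ groups the six terms into the same pairs that matching produces in \cite{bajpai}. Here the relative trace supplies the pairs, and \eqref{smallnorm} is all we need to know about their arithmetic. When $K$ is cyclic, and so CM, the numbers $t',t''$ are $a+\overline a$ and $b+\overline b$ in some order. Then \eqref{smallnorm} improves to $|t\,t't''|\le8\sqrt m$, the familiar bound for the norm of a real part in a CM field.

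\subsection{The Families of Solutions}\label{families}

It remains to pass from $(*)$ to the description (i). Here $K$ may be any totally complex field. Let $\delta F\subset V$ be one of the subspaces in $(*)$. All units of $K$ have norm $1$, so the integers of norm $m$ are exactly the numbers
\[
\beta=\mu\,\varepsilon_1^{e_1}\cdots\varepsilon_r^{e_r},\qquad e_1,\ldots,e_r\in\ZZ,
\]
where $\mu$ runs through a computable finite set. We fix $\mu$ and express the conditions $\beta\in\delta F$ and $\beta\in\MM$ in terms of the exponents.

The first holds if and only if $\sigma(\beta/\delta)=\sigma'(\beta/\delta)$ for all embeddings $\sigma,\sigma'$ of $K$ that agree on $F$, that is,
\[
\prod_{j=1}^r\Bigl(\frac{\sigma\varepsilon_j}{\sigma'\varepsilon_j}\Bigr)^{e_j}=\frac{\sigma'(\mu/\delta)}{\sigma(\mu/\delta)} .
\]
This is impossible unless the right side is a unit of $L$. If it is a unit, write both sides in terms of fundamental units of $L$ and a generator of its roots of unity. The condition becomes a system of linear equations and one congruence in $e_1,\ldots,e_r$.

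Suppose that the first condition holds, so that $\beta\in V\cap\OO_K$, and let $\ell$ be the index of $\MM$ in $V\cap\OO_K$. Since $V\cap\ell\OO_K=\ell(V\cap\OO_K)\subset\MM$, we have $\beta\in\MM$ if and only if $\beta\in\MM+\ell\OO_K$. This depends only on the residues of $e_1,\ldots,e_r$ modulo the order of $(\OO_K/\ell\OO_K)^\times$, and the admissible residues can be listed. Hence the solutions in $\delta F$ form finitely many explicit families of type (i).

\section{Norm-Form Equations in Higher Degree}

For a power basis in four variables, linear algebra alone reduces the problem to two variables. The bound for $\tau\beta/\beta$ below is Bajpai's matching argument, in the form given in \cite[Lemma 5.3]{bajbug}.

\subsection{Proof of Theorem \ref{power}}

By Vandermonde's determinant, any four distinct elements of $G=\Gal(K/\QQ)$ form a basis for the linear forms $V\to K$. Let $\beta$ be a solution, choose $\rho\in G$ with $|\rho\beta|$ minimal, and let $\tau\in G$ be the involution with $\rho\tau=\overline\rho$. Put $\gamma=\tau\beta/\beta$, so that $|\rho\gamma|=|\overline\rho\gamma|=1$.

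For $\sigma\in G\setminus\{\rho,\overline\rho\}$, every element of $G$ agrees on $V$ with a fixed linear combination of $\sigma,\overline\sigma,\rho,\overline\rho$. Hence $\|\beta\|\ll|\sigma\beta|$, and $|\sigma\gamma|\le\|\beta\|/|\sigma\beta|\ll1$. Thus $\|\gamma\|\ll1$. Also $m\gamma\in\OO_K$, because $\beta$ divides its norm. So $\gamma$ belongs to a computable finite set, and $\beta$ lies in one of finitely many subspaces
\[
W=\{v\in V:\tau v=\gamma v\}.
\]
Take any $\sigma\in G\setminus\{\mathrm{id},\tau\}$. The forms $\tau-\gamma\cdot\mathrm{id}$ and $\sigma\tau-\sigma(\gamma)\,\sigma$ both vanish on $W$. They are linearly independent on $V$, since $\mathrm{id},\tau,\sigma,\sigma\tau$ are distinct. Therefore $\dim W\le2$, and $(*)$ follows as in Section \ref{prelim}. \qed

\medskip
\noindent\textbf{Remark.} As in \cite{bajpai}, the power basis serves only to make every four embeddings independent on $V$. The proof applies to any four-dimensional $V$ with that property.

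\end{document}
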